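# On Affinely Homogeneous Hypersurfaces with Degenerate Hessian

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-cylindrical affinely homogeneous hypersurface $H^n\subset\mathbb R^{n+1}$ whose Hessian is semidefinite of rank $r$ is shown to satisfy $n\le\frac12(r^2+5r+2)$, with the single exception $r=2$, $n=9$. The bound is sharp, and the models of maximal dimension are determined for every $r$. In every indefinite signature, models exist in all dimensions, and their dual varieties are covered by lines once $n\ge5^r$. In Hessian rank $2$, all models are listed in every dimension $n\ge6$. The proofs use Lie algebras of first-order differential operators in $r$ variables.

*[All main statements are gathered in Section 2.]*

## 1. Introduction

A central goal of the theory of differential invariants is to find the homogeneous models of a geometry. For hypersurfaces under the affine group, the first invariant is the rank of the Hessian, and each value of this rank opens its own classification problem.

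Homogeneous surfaces in $\mathbb R^3$ were classified by Doubrov–Komrakov–Rabinovich [DKR], and again by Eastwood–Ezhov [EE]. Chen and Merker [CM] described the invariants and the branches of surfaces of Hessian rank $1$ by normalizing power series. With the same method, Merker proved that in Hessian rank $1$, non-cylindrical homogeneous hypersurfaces $H^n\subset\mathbb R^{n+1}$ exist only for $n\le4$, and he listed them [M1, M2]. Heyd and Merker [HM] treated Hessian rank $2$ for $n=3$. These works leave open the following question.

**Question 1.1.** *For a fixed Hessian rank $r\ge2$, is the dimension of non-cylindrical homogeneous models bounded? If so, what is the bound? If not, what are the models of large dimension?*

The answer depends on the signature. We find the exact bound for semidefinite Hessians of every rank. For indefinite Hessians there is no bound, and we describe the large models, qualitatively in every rank and by explicit equations in rank $2$.

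Normalizing a power series in $n$ variables becomes harder as $n$ grows. We pass instead to the dual variety, whose dimension is $r$. The hypersurface becomes the discriminant of a finite-dimensional space of functions of $r$ variables, and its symmetries become first-order differential operators preserving this space.

Several ingredients are classical. Projective duality for degenerate Gauss maps is presented in [AG]. Algebras of first-order operators in two variables with a finite-dimensional module were classified by González-López–Kamran–Olver [GKO1], and our Section 6 begins with the same kind of analysis. Homogeneous degenerate hypersurfaces built from binary forms appear in Fels–Kaup [FK]. The examples (2.1) below are of the type familiar from the work of Gordan–Noether and Perazzo on vanishing Hessians.

## 2. Presentation of the Results

All objects are real analytic germs. A hypersurface $H^n\subset\mathbb R^{n+1}$ is *homogeneous* if the affine vector fields tangent to it span its tangent space. It is *cylindrical* if a nonzero constant vector field is tangent to it. Its *Hessian rank* $r$ and its unordered *signature* $(r_+,r_-)$ are those of the Hessian matrix of any graphing function. We assume $r\ge1$.

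For non-cylindrical homogeneous hypersurfaces, the branches are:

$$
\begin{array}{lcl}
r_+r_-=0&\longrightarrow&\text{bounded dimension (Theorem 2.1)},\\[2pt]
r_+r_-\ne0&\longrightarrow&\text{unbounded dimension (Theorem 2.2)},\\[2pt]
r=2,\ n\ge6&\longrightarrow&\text{explicit list (Theorem 2.3)}.
\end{array}
$$

A *node* of a function is a nondegenerate critical point with critical value $0$. We write $\mathcal P_d$ for the polynomials of degree $\le d$ in one variable $x$.

**Theorem 2.1.** *Let $H^n$ be homogeneous and non-cylindrical, with semidefinite Hessian of rank $r$.*

**(1)** *If $r\ne2$, then*
$$n\le\tfrac12(r^2+5r+2).$$
*If equality holds, $H$ is equivalent to an open piece of the set of polynomials having a node, inside the space*
$$\mathcal V_r:=\Big\{\sum_{i\le j}a_{ij}y_iy_j+\sum_i b_i(x)\,y_i+c(x)\ :\ a_{ij}\in\mathbb R,\ b_i\in\mathcal P_2,\ c\in\mathcal P_4\Big\},\qquad y\in\mathbb R^{r-1}.$$

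**(2)** *If $r=2$, then $n\le9$. If equality holds, $H$ is equivalent to an open piece of the cone of nodal plane cubics.*

**(3)** *These bounds are attained for every $r$.*

For $r=1$, this recovers the bound of [M1].

**Theorem 2.2.** **(1)** *For every signature with $r_+r_-\ne0$ and every $n\ge r$, there is a non-cylindrical homogeneous $H^n$ of that signature, namely*
$$y_0+y_1x+\cdots+y_dx^d+\sum_{j=1}^{r-2}\epsilon_jz_j^2=0\qquad(d=n-r+1,\ \ \epsilon_j=\pm1).\tag{2.1}$$

**(2)** *If $H^n$ is homogeneous and non-cylindrical, of Hessian rank $r$, and if $n\ge5^r$, then its dual variety contains a line segment through each of its points.*

For rank $2$ we need two lists of functions. For $k\ge0$, let $\Phi_k^{\rm aff}$ consist of
$$e^x,\qquad x^\alpha\ \ (\alpha\notin\{0,\dots,k\}),\qquad x^j\log x\ \ (0\le j\le k),$$
together with $\tan x$ and $\tan(\beta\log x)$, $\beta\neq0$, when $k=0$. Let $\Phi_k$ consist of $\Phi_k^{\rm aff}$ and
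$$(1+x^2)^{k/2}e^{\beta\arctan x}\ \ (\beta\ne0\text{ if }k\text{ is even}),\qquad(1+x^2)^{k/2}\arctan x\ \ (k\text{ even}),$$
together with $\tan(\beta\arctan x)$, $\beta\ne0$, when $k=0$.

**Theorem 2.3.** *For $n\ge6$, every non-cylindrical homogeneous $H^n$ of Hessian rank $2$ is affinely equivalent to an open piece of a model in the list below.*

*The coefficients of $p\in\mathcal P_d$ and of $q\in\mathcal P_{d'}$, with $d\ge d'\ge0$, are coordinates. In (3)–(6), $x$ stands for $u/v$. In (2) and (4), the sum $\mathcal P_d+\varphi\mathcal P_{d'}$ is required to be direct.*

| | Coordinates | Equation | $\varphi$ | $n$ |
|---|---|---|---|---|
| (1) | $x,p$ | $p(x)=\varphi(x)$ | $0$ or in $\Phi^{\rm aff}_{d+1}$ | $d+1$ |
| (2) | $x,p,q$ | $p(x)=\varphi(x)\,q(x)$ | in $\Phi^{\rm aff}_{d-d'}$ | $d+d'+2$ |
| (3) | $u,v,p$ | $p(x)=v\,\varphi(x)$ | $0$ or in $\Phi_{d+1}$ | $d+2$ |
| (4) | $u,v,p,q$ | $p(x)=\varphi(x)\,q(x)$ | in $\Phi_{d-d'}$ | $d+d'+3$ |
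| (5) | $u,v,p$ | $p(x)=\varphi(x)$ | in $\Phi_d$ | $d+2$ |
| (6) | $u,v,p$ | $p(x)=(1+u)\,x^{d+1}$ | | $d+2$ |
| (7) | $a_0,a_1,p$ | $\operatorname{Res}(x^2+a_1x+a_0,\,p)=0$ | | $d+2$ |
| (8) | $a_0,a_1,a_2,p$ | $\operatorname{Res}(a_2x^2+a_1x+a_0,\,p)=0$ | | $d+3$ |

*There are also five exceptional models. Each is the set of polynomials having a node, inside one of the following spaces.*

| | Space of polynomials in $(x,y)$ | $n$ |
|---|---|---|
| (E1) | $\mathbb Ry^2+\mathcal P_1y+\mathcal P_3$ | $6$ |
| (E2) | $\mathcal P_3y+\mathcal P_3$ | $7$ |
| (E3) | $y^2+\mathcal P_2y+\mathcal P_4$ | $7$ |
| (E4) | $\mathbb Ry^2+\mathcal P_2y+\mathcal P_4$ | $8$ |
| (E5) | all polynomials of degree $\le3$ | $9$ |

*Conversely, each listed model is homogeneous, non-cylindrical and of Hessian rank $2$ at its generic points.*

We have not removed the coincidences between different values of the parameters. In rank $2$, only the dimensions $n=4$ and $n=5$ are covered neither by this theorem nor by [DKR, HM].

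## 3. Degenerate Hypersurfaces as Discriminants

Let $\mathfrak m$ be the maximal ideal of $\mathbb R\{z_1,\dots,z_r\}$. A *linear system* is a subspace $V\subset\mathbb R\{z\}$ of finite dimension $N$ which maps onto $\mathbb R\{z\}/\mathfrak m^2$. We allow changes of coordinates and changes of *gauge*, that is, multiplication of $V$ by a unit. The evaluation functionals $\mathrm{ev}_z$ parametrize an $r$-dimensional submanifold $Y\subset\mathbb P(V^*)$. Put $V^k:=V\cap\mathfrak m^k$.

Let $\mathfrak g$ be the Lie algebra of all operators
$$D=\sum_i\xi^i(z)\,\partial_{z_i}+\mu(z)$$
which preserve $V$. Such an operator is determined by its action on $V$. A multiplication operator preserving a nonzero finite-dimensional space of functions is a constant. Hence $\mathfrak g/\mathbb R$ is a Lie algebra of vector fields.

Suppose $s\in V$ has a node at $0$. Every $f\in V$ near $s$ has one critical point near $0$. The *discriminant* $\Delta\subset V$ is the germ at $s$ of the set of those $f$ whose critical value vanishes.

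**Definition 3.1.** The pair $(V,s)$ is *homogeneous* if $\mathfrak g\,s=V^1$.

The linear part of $Ds$ is $\operatorname{Hess}s\,(\xi(0),\cdot)$. So for a homogeneous pair, $\mathfrak g$ is transitive at $0$, and the subalgebra $\mathfrak g^0:=\{D:\xi(0)=0\}$ satisfies $\mathfrak g^0s=V^2$.

For $\lambda\in V^*$, let $\mathfrak g_\lambda\subset\mathfrak g$ be the stabilizer of the line $\mathbb R\lambda$.

**Proposition 3.2.** *The non-cylindrical homogeneous hypersurfaces $H^n$ of Hessian rank $r$ are exactly the following:*

**(i)** *the discriminants $\Delta$ of homogeneous pairs $(V,s)$ in $r$ variables, with $N=n+1$;*

**(ii)** *the slices $\Delta\cap\{\lambda=1\}$, where $\lambda(s)=1$ and $\mathfrak g_\lambda s=V^1$, with $N=n+2$.*

*In both cases the dual variety is $Y$, and the signature is that of $\operatorname{Hess}s$.*

*Proof.* The critical value of $s+f$ is
$$f(0)-\tfrac12(\operatorname{Hess}s)^{-1}\big(df(0),df(0)\big)+O(|f|^3).$$
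Thus $\Delta$ is a smooth conical hypersurface, with tangent space $V^1$ and with the stated rank and signature. Its Gauss image is $Y$, which spans $\mathbb P(V^*)$, so $\Delta$ is not cylindrical.

Every $D\in\mathfrak g$ is tangent to $\Delta$, because $Df$ vanishes at any node of $f$. Conversely, if a linear field $D$ is tangent to $\Delta$, its transpose is tangent to $Y$. Then $\mathrm{ev}_z\circ D$ is a combination of $\mathrm{ev}_z$ and its first derivatives, so $D\in\mathfrak g$. It follows that the hypersurfaces (i) and (ii) have the stated properties.

Now let $H$ be given. Suppose first that the Euler field centered at some point is tangent to $H$, and take this point as origin. Bracketing with the Euler field shows that the constant part of any symmetry is a symmetry, hence is zero. Put $V=\mathbb R^{n+1}$ and $C=H$. If there is no such point, put $V=\mathbb R^{n+2}$ and let $C$ be the cone over $H\times\{1\}$. In both cases $C$ is a non-cylindrical cone of Hessian rank $r$, homogeneous under linear fields.

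The Gauss map of $C$ has constant rank $r$. Parametrize its image by $z\mapsto e(z)\in V^*$. Since $C$ is not cylindrical, $f\mapsto\langle e(z),f\rangle$ identifies $V$ with a linear system. If $f\in C$ has Gauss image $z$, then $\langle e(z),f\rangle=0$, and differentiating this identity along $C$ gives $df(z)=0$.

The pairs $(z,f)$ with $f(z)=0$ and $df(z)=0$ form a manifold of dimension $N-1$. Hence $C$ lifts onto an open subset of it, and the projection $(z,f)\mapsto f$ is an immersion there. The kernel of its differential is $\ker\operatorname{Hess}f(z)$. So these critical points are nodes, and $C=\Delta$. ∎

For example, the cone $u=\frac12\frac{x^2}{1-y}$ of [CM] is the discriminant of the polynomials $\frac12(1-y)z^2-xz+u$.

## 4. Branch of Semidefinite Hessians

Let $(V,s)$ be homogeneous with definite Hessian. After a linear change of coordinates and a change of sign, $s=Q+O(3)$ with $Q=|z|^2$.

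Let $V_k$ be the space of degree $k$ parts of elements of $V^k$. For $j\ge-1$, let $\mathfrak g^j$ consist of the operators in $\mathfrak g$ with $\xi^i\in\mathfrak m^{j+1}$ and $\mu\in\mathfrak m^{j}$, and let $\mathfrak g_j$ be the space of their parts of degree $j$. The Lie algebra $\bigoplus\mathfrak g_j$ acts faithfully on $\operatorname{gr}V:=\bigoplus V_k$.

By transitivity, $\mathfrak g_{-1}$ consists of all constant vector fields. So $\operatorname{gr}V$ is closed under differentiation, and $V_k\ne0$ implies $V_{k-1}\ne0$. Since
$$N\le\tfrac12(r+1)(r+2)+\sum_{k\ge3}\dim V_k,\tag{4.1}$$
we must bound the last sum. In 4.1–4.4 we assume $V_3\neq0$.

### 4.1. Flows of operators of positive degree

An operator $D\in\mathfrak g_j$ with $j\ge1$ is nilpotent on $\operatorname{gr}V$. Hence $f_t:=e^{tD}f$ is a polynomial in $(z,t)$. Put $M_t:=e^{tD}1$ and $Z_t:=(e^{tD}z_1,\dots,e^{tD}z_r)$. The method of characteristics gives $f_t=M_t\cdot f(Z_t/M_t)$ for small $t$. We obtain polynomial identities
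$$M_t^{k-1}f_t=f(Z_t)\quad(f\in V_k),\qquad\qquad M_tQ_t=|Z_t|^2.\tag{4.2}$$

**Lemma 4.1.** *If $0\ne D\in\mathfrak g_j$ with $j\ge1$, then $DQ\ne0$. The same holds with $Q$ replaced by any positive definite element of $V_2$.*

*Proof.* Suppose $DQ=0$, so that $M_tQ=|Z_t|^2$. If $M_t\equiv1$, then $Z_t$ is bounded in $t$, hence constant, and $D=0$. So for generic $z$, the polynomial $t\mapsto M_t(z)$ is nonnegative and nonconstant.

For $f\in V_3$ there is a constant $c$ with
$$M_t^4f_t^2=f(Z_t)^2\le c\,|Z_t|^6=c\,M_t^3Q^3.$$
Thus the polynomial $M_tf_t^2$ is bounded in $t$, which forces $f(z)=0$ for generic $z$. This contradicts $V_3\ne0$. Only the definiteness of $Q$ was used. ∎

### 4.2. The space of residual terms

Put
$$W:=\bigoplus_{k\ge3}V_k\big/\mathfrak g_{k-2}Q.$$

**Lemma 4.2.** *Suppose $W\ne0$. Then:*

**(1)** *$W$ is concentrated in a single degree.*

**(2)** *A compact connected group $K\subset SO(r)$ preserves all $V_k$ and all $\mathfrak g_j$, and acts irreducibly on $W$.*

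**(3)** *$\dim W\le r$.*

**(4)** *In suitable coordinates and gauge, $V=\operatorname{gr}V$.*

*Proof.* Consider the transformations $f\mapsto a\cdot f\circ\Psi$, with $\Psi(0)=0$, which preserve $V$. They form the stabilizer in $GL(V)$ of the germ $Y$, or equivalently of all its finite jets. This is a real algebraic group with Lie algebra $\mathfrak g^0$. Let $\Gamma$ be the subgroup fixing $Q\in V^2/V^3$. Since $\mathfrak g^0s=V^2$, the $\Gamma$-orbit of $s$ is open in the affine space $s+V^3$.

The differential $d\Psi(0)$ maps $\Gamma$ into the conformal group of $Q$. Its kernel $U$ is unipotent, with Lie algebra $\mathfrak g^1$, and its image contains no nontrivial unipotent element. By the Levi–Mostow decomposition [Mo], $\Gamma=L\ltimes U$ with $L$ algebraic and completely reducible on $V$. Being algebraic, the Lie algebra $\mathfrak l\subset\mathbb R\oplus\mathfrak{so}(r)$ contains the $\mathbb R$-component of each of its elements. So the identity component of $L$ is $K$ or $\mathbb R_+\times K$, with $K\subset SO(r)$ compact and connected.

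By complete reducibility, $L$ fixes a point $s_*\in s+V^3$, and $\mathfrak g^1s_*$ has an $L$-invariant complement $W'$ in $V^3$. By Lemma 4.1, the map $D\mapsto Ds_*$ is injective on $\mathfrak g^1$, and the leading forms of its image are the $\mathfrak g_jQ$. Thus $W'\cong W$.

The points of $s+V^3$ with open $\Gamma$-orbit form a dense Zariski open set, while $U\cdot(s_*+W')$ contains a neighborhood of $s_*$. So for some $w\in W'$,
$$V^3=\mathfrak l\,w+\mathfrak g^1(s_*+w).$$
Counting dimensions gives $\mathfrak l\,w=W'$. Hence $L$ has an open orbit in $W$.

A compact group has no open orbit in $W\ne0$, so the factor $\mathbb R_+$ is present. It acts in degree $k$ with weight $k-2$. If two degrees occurred in $W$, a ratio of powers of the norms of the two components would be a nonconstant invariant. This proves (1).

If $\dim W=1$, then (2) and (3) are clear. Otherwise $K$ has an open orbit on the unit sphere of $W$, so it is transitive on this sphere, which gives (2). Embed $W$ in the relevant $V_k$ as a $K$-module, and choose a unit vector $z$ with $\mathrm{ev}_z|_W\ne0$. The orbit $Kz\subset S^{r-1}$ maps smoothly onto a sphere of $W^*$. This gives (3).

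Finally, choose weight vectors $f_0,f_1,\dots,f_r\in V$ for $\mathbb R_+$ with leading forms $1,z_1,\dots,z_r$. In the gauge $f_0=1$ and the coordinates $f_i/f_0$, every weight vector is a homogeneous polynomial. This is (4). ∎

### 4.3. Vanishing in high degrees

Add the Euler field to $\bigoplus\mathfrak g_j$, and call the result $\mathfrak h$. Let $\mathfrak r=\bigoplus\mathfrak r_j$ be the kernel of the trace form $\operatorname{tr}_{\operatorname{gr}V}(DD')$ on $\mathfrak h$. This form pairs degree $j$ with degree $-j$. Therefore
$$\mathfrak r_j=\mathfrak g_j\quad(j\ge2),\qquad\qquad\dim\mathfrak g_1/\mathfrak r_1=r-\dim\mathfrak r_{-1}.\tag{4.3}$$

By Cartan's criterion, the ideal $\mathfrak r$ is solvable, so the ideal $[\mathfrak h,\mathfrak r]$ acts nilpotently. Its common kernel is a nonzero submodule, hence is closed under differentiation, hence contains $1$. Because of the Euler field, $\mathfrak r_j\subset[\mathfrak h,\mathfrak r]$ for $j\ne0$. So for $0\ne D\in\mathfrak r_j$ with $j\geq1$, we have $M_t=1$, and
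$$Q_t=|Z_t|^2\ \text{ has degree at least }2\text{ in }t.\tag{4.4}$$

**Lemma 4.3.** *We have $\mathfrak g_j=0$ for $j\ge2$, and $V_k=0$ for $k\ge5$.*

*Proof.* Let $j$ be maximal with $\mathfrak g_j\ne0$, and suppose $j\ge2$. By (4.3) and (4.4), $V_{2j+2}\ne0$. Then $V_{j+3}$ and $V_{j+4}$ are nonzero, and both survive in $W$. This contradicts Lemma 4.2 (1). Likewise, if $V_5\ne0$, both $V_4$ and $V_5$ survive in $W$. ∎

### 4.4. The three sub-branches

**Proposition 4.4.** *One of the following holds:*

**(a)** *$V_4=0$ and $\dim V_3\le r$;*

**(b)** *$\dim V_4=1$ and $\dim V_3=\dim\mathfrak g_1\le r$;*

**(c)** *$r=2$, and $V$ is the space of polynomials of degree $\le3$.*

*Proof. First sub-branch: $\mathfrak g_1=0$.* Then $W=V_3$ and $V_4=0$, so Lemma 4.2 (3) gives (a).

*Second sub-branch: $V_4$ contains a nonzero form $F\ge0$.* Then $W=V_4$, so $V_3=\mathfrak g_1Q$. The $K$-average of $F$ is nonzero, so irreducibility gives $V_4=\mathbb RF$.

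Let $0\ne D\in\mathfrak r_1$ have vector part $\xi(z)$. Since $V_5=0$, formula (4.4) shows that $Z_t=z+t\,\xi(z)$ and that $|\xi|^2$ is a nonzero multiple of $F$. Fix $z_0$ with $F(z_0)\ne0$. The map $D\mapsto\xi(z_0)$ is then injective on $\mathfrak r_1$. Its values lie in $\mathfrak r_{-1}$, because $2\xi(z_0)$ is obtained by bracketing $D$ twice with the constant field $z_0$. Hence $\dim\mathfrak r_1\le\dim\mathfrak r_{-1}$, and (4.3) gives (b).

*Third sub-branch: $\mathfrak g_1\ne0$, and $V_4$ contains no nonzero form $F\ge0$.* If $r=1$, then (a) holds. Assume $r\ge2$, and take $0\ne D\in\mathfrak g_1$. We claim that $Q$ divides $DQ$.

The polynomial
$$Q_t=Q+t\,DQ+\tfrac12t^2D^2Q$$
takes both signs. Indeed, either $D^2Q$ is negative somewhere, or $D^2Q=0$ and $DQ\ne0$. Write $Q_t=AB$ in $\mathbb R[z,t]$, where $A$ is the product of those irreducible factors which change sign and have odd multiplicity. Then $A$ is nonconstant and $B$ does not change sign.

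An irreducible polynomial which changes sign has Zariski dense real zeros in its zero variety [BCR, Theorem 4.5.1]. It therefore divides a nonnegative polynomial to an even power. By (4.2), $A$ divides $M_t$. Since $M_0=1$, the polynomial $A|_{t=0}$ is a nonzero constant, so $A$ has positive degree in $t$. Thus $B$ has degree $\le1$ in $t$. As it does not change sign, $B$ is independent of $t$. Setting $t=0$ shows that $B$ is a constant multiple of $Q$, which proves the claim.

Write $DQ=\ell Q$, with $\ell\neq0$ linear. The same argument gives $DQ'=\ell'Q'$ and $D(Q+Q')=\ell''(Q+Q')$ for any positive definite $Q'\in V_2$. Then $(\ell-\ell'')Q=(\ell''-\ell')Q'$, and the irreducibility of $Q$ forces $\ell'=\ell$. Hence $D$ acts on all of $V_2$ as multiplication by $\ell$.

Let $\Lambda$ be the space of the forms $\ell$ obtained as $D$ runs through $\mathfrak g_1$, so that $\mathfrak g_1Q=\Lambda Q$. Differentiating $\ell Q$ gives $\Lambda V_1\subset V_2$. Consequently
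$$V_3\supset\Lambda\cdot\Lambda\cdot V_1.$$
Since $\ell^3\notin\Lambda Q$, we get $W=V_3/\Lambda Q\ne0$ and $V_4=0$.

If $\Lambda\ne V_1$, the three $K$-modules $S^3\Lambda$, $S^2\Lambda\cdot\Lambda^\perp$ and $\Lambda Q$ are nonzero and independent. This contradicts the irreducibility of $W$. So $\Lambda=V_1$, and $V_3$ consists of all cubic forms. Lemma 4.2 (3) now reads $\binom{r+2}3-r\le r$, whence $r=2$. Lemma 4.2 (4) gives (c). ∎

### 4.5. Proof of Theorem 2.1

Outside case (c), formula (4.1) gives $N\le\frac12(r+1)(r+4)$. In case (c), $N=10$. Since $n+1\le N$, the bounds follow, and so does the equality statement for $r=2$.

Suppose $r\ne2$ and equality holds. Then $H=\Delta$, we are in case (b), $V_2$ consists of all quadratic forms, and $\dim\mathfrak g_1=r$. We may assume $V=\operatorname{gr}V$.

Since $\mathfrak g_0Q=V_2$, the linear group preserving the line $V_4=\mathbb RF$ has an open orbit on the space of positive definite forms. It acts there by isometries, hence transitively. So the $GL_r$-orbit of $[F]$ equals its $O(r)$-orbit, and is closed. On the other hand, contracting a hyperplane complementary to a vector where $F\ne0$ degenerates $[F]$ to a fourth power. Thus we may take $F=x^4$, in orthonormal coordinates $(x,y)$.

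The submodule generated by $F$ is spanned by its derivatives, so it is $\mathcal P_4$. Hence $D1\in\mathbb Rx$ for $D\in\mathfrak g_1$, and a subspace of $\mathfrak g_1$ of dimension $\ge r-1$ kills $1$. For $D$ in this subspace, $|\xi|^2\in\mathbb Rx^4$ as before, so $\xi=x^2v$ with $v$ constant. The condition $DF=0$ says that $v$ has no $x$-component. Therefore $V_3$ contains all $x^2y_i$, as well as $x^3$. This proves $V=\mathcal V_r$.

It remains to check sharpness. The space $\mathcal V_r$ has dimension $\frac12(r+1)(r+4)$, and it is preserved by
$$y_i\partial_{y_j},\quad x^k\partial_{y_j}\ (k\le2),\quad1,\quad\partial_x,\quad x\partial_x,\quad x^2\partial_x+2x\textstyle\sum y_i\partial_{y_i}-4x.$$
Applied to $s=|y|^2+x^2+x^4$, these operators span $V^1$.

Plane cubics are preserved by $1$, $\partial_{z_i}$, $z_i\partial_{z_j}$ and $z_i(z_1\partial_{z_1}+z_2\partial_{z_2}-3)$. Take $s=Q+\operatorname{Re}(z_1+iz_2)^3$. The last two operators give the $z_iQ$. The rotation and the Euler field minus $2$ give the harmonic cubics. The other operators give all leading terms of degrees $1$ and $2$. So this pair is homogeneous too. ∎

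## 5. Branch of Indefinite Hessians

### 5.1. Proof of Theorem 2.2 (1)

Solve (2.1) for $y_0$. The Hessian in $(x,y_1,\dots,y_d)$ has rank $2$ and signature $(1,1)$, so the $\epsilon_j$ produce any indefinite signature. The first partial derivatives of the defining polynomial, restricted to $H$, are linearly independent, so $H$ is not cylindrical. The fields
$$x\,\partial_{y_i}-\partial_{y_{i+1}}\ \ (i<d),\qquad\partial_x-\sum_{i<d}(i+1)\,y_{i+1}\partial_{y_i},\qquad\partial_{z_j}-2\epsilon_jz_j\partial_{y_0}$$
are tangent to $H$ and span its tangent space at the origin. ∎

### 5.2. Proof of Theorem 2.2 (2)

By transitivity, if $Y$ contains one line segment, it contains one through each point. So it suffices to prove the following, since $N\ge n+1$.

**Proposition 5.1.** *If $(V,s)$ is homogeneous and $Y$ contains no line segment, then $N\le5^r$.*

*Proof.* We argue by induction on $r$, starting from $N=1$ for $r=0$.

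*Step 1: a small quotient.* Let $V'\subset V$ be minimal among the submodules of dimension $\ge2$. By transitivity, $V'$ defines a map to projective space of constant rank $b\ge1$. Choose a gauge and coordinates $z=(x,y)$, with $x\in\mathbb R^b$, so that $V'$ consists of functions of $x$ and contains $1,x_1,\dots,x_b$. Then every $D\in\mathfrak g$ has the form
$$D=D'+\eta(x,y)\,\partial_y,\qquad D'=\xi(x)\,\partial_x+\mu(x).$$
The algebra $\mathfrak g'$ of the operators $D'$ acts faithfully on $V'$. We claim that
$$\dim\mathfrak g'+1\le5^b.\tag{5.1}$$

Suppose first that $V'$ is completely reducible. Then $\mathfrak g'$ is reductive, and a Cartan subalgebra is diagonalizable over $\mathbb C$. Fix a point where no member of a weight basis vanishes. An element of the complexified Cartan subalgebra whose vector part vanishes at this point is a scalar. So $\mathfrak g'/\mathbb R$ has rank $\le b$. By the list of simple Lie algebras, its dimension is $\le4b^2$, and is $\le3$ if $b=1$. This gives (5.1).

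Otherwise, $V'$ has an invariant line with irreducible quotient and no invariant complement. Then $\mathfrak g'/\mathbb R$ is an algebra of affine vector fields on a space of dimension $\dim V'-1$, with irreducible linear part and no fixed point. If it contained no translation, it would be reductive and would have a fixed point: by Whitehead's lemma if it is semisimple, and otherwise at the unique zero of a nonzero central element. Hence it contains all translations. So $b=\dim V'-1$ and $\dim\mathfrak g'\le b^2+b+1$, which gives (5.1).

*Step 2: the fiber.* Let $V'':=V|_{x=0}$, a linear system in $r-b$ variables. Its variety $Y''$ lies in $Y$, and the operators with $\xi(0)=0$ act transitively on $Y''$. Subtracting combinations of the $x_i$ shows that $V^2$ restricts onto $(V'')^2$.

If $r>b$, we claim that some element of $(V'')^2$ has a node at $0$. Otherwise the projection $(y,f)\mapsto f$, defined on the pairs with $f\in V''$, $f(y)=0$ and $df(y)=0$, has generic corank $c\ge1$. Locally its image has codimension $c+1$ in $V''$. The $c$-dimensional fiber over $f$ consists of points $y$ such that $\mathrm{ev}_y$ annihilates the tangent space of the image at $f$. It is therefore open in a $c$-dimensional projective subspace. This contradicts our hypothesis on $Y$.

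After a small perturbation of $s$ in $V^2$, its restriction $s''$ thus has a node. The pair $(V'',s'')$ is homogeneous, by transitivity on $Y''$ and because $\mathfrak g^0s=V^2$. By induction, $\dim V''\le5^{r-b}$.

*Step 3: counting along a section.* The locus $S:=\{\partial_ys=0\}$ is a graph over the $x$-space, and $(Ds)|_S=D'(s|_S)$. As $V=\mathbb R+\mathfrak g\,s$, inequality (5.1) gives $\dim V|_S\le5^b$.

Filter $V$ by the order of vanishing in $x$, and let $G$ be the space spanned by the leading forms $f_k(x,y)$. It has dimension $N$. An operator with $\xi(0)\neq0$ acts on leading forms as a constant derivation in $x$. Hence $G\subset\mathbb R[x]\otimes V''$.

If $f_k(x,0)\ne0$, it is the leading form of $f|_S$. So evaluation at $y=0$ has rank $\le5^b$ on $G$. By transitivity on the fiber, the same holds at every nearby $y$. Evaluation at $\dim V''$ suitable points is injective on $V''$, hence on $G$. Therefore $N\le5^b\dim V''\le5^r$. ∎

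## 6. Hessian Rank 2: The Linear Systems

### 6.1. Operators in one variable

For a polynomial $w$ of degree $\le2$, put
$$\nabla_k:=w\,\partial_x-\tfrac k2\,w'.$$
This operator preserves $\mathcal P_k$. Any operator $w\partial_x+\mu$ preserving $\mathcal P_k$ differs from it by a constant.

**Lemma 6.1.** **(1)** *A nonzero finite-dimensional space of functions of $x$, invariant under two operators with vector parts $\partial_x$ and $x\partial_x$, has the form $f\mathcal P_d$ with $f$ a unit. If it is also invariant under an operator with vector part $x^2\partial_x$, it is irreducible.*

**(2)** *Let $w\ne0$, and let $\varphi\notin\mathcal P_k$ satisfy $\nabla_k\varphi\in\mathbb R\varphi+\mathcal P_k$. After a projective change of $x$, we have $\varphi\in\Phi_k$, up to scale and modulo $\mathcal P_k$. If $\deg w\le1$, an affine change of $x$ gives $\varphi\in\Phi_k^{\rm aff}$.*

**(3)** *Let $w\neq0$, and let $\varphi$ be nonconstant, with $w\varphi'$ a polynomial of degree $\le2$ in $\varphi$. Then the conclusion of (2) holds with $k=0$, up to a projective change of $\varphi$.*

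*Conversely, each listed function satisfies the corresponding condition.*

*Proof.* (1) The two operators and the scalars span a solvable algebra, so their commutator $\partial_x+\mu$ is nilpotent. In the gauge $\mu=0$, the space consists of polynomials and is closed under differentiation. It is therefore $\mathcal P_d$, which is irreducible under $\mathfrak{sl}_2$.

(2) Normalize $w$ to $1$, $x$ or $1+x^2$, and solve $(\nabla_k-c)\varphi\in\mathcal P_k$. If $\nabla_k-c$ is invertible on $\mathcal P_k$, then modulo $\mathcal P_k$ the function $\varphi$ is an eigenfunction: $e^{cx}$, $x^\alpha$ or $(1+x^2)^{k/2}e^{c\arctan x}$. Otherwise the cokernel has dimension $1$, and we get $x^{k+1}$, $x^j\log x$, or $(1+x^2)^{k/2}\arctan x$ with $k$ even.

(3) Normalize $w$ in the same way, and normalize the polynomial in $\varphi$ to $1$, $\beta\varphi$ or $\beta(1+\varphi^2)$. Then $\varphi$ is $\tau$, $e^{\beta\tau}$ or $\tan\beta\tau$, where $\tau=\int dx/w$. ∎

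### 6.2. Lie's list

We use the following part of Lie's classification, in its real form [GKO2, Table 1]. A transitive Lie algebra of analytic vector fields in the plane, of finite dimension $\ge5$, is locally of one of four types.

**(I)** The special affine, affine or projective algebra, of dimension $5$, $6$ or $8$.

**(II)** The conformal algebra, of dimension $6$.

**(III)** The sum of $\mathfrak{sl}_2$ acting on $x$, and of $\langle\partial_y,y\partial_y\rangle$ or $\mathfrak{sl}_2$ acting on $y$.

**(IV)** An algebra of fields $w(x)\partial_x+(\alpha(x)y+\beta(x))\partial_y$ with the following properties.

- The functions $w$ form the space $\mathcal P_{h-1}$, with $1\le h\le3$.
- The fields with $w=0$ are spanned by an ideal $E\,\partial_y$ and possibly by $y\partial_y$. Here $E$ is a space of functions of $x$ of dimension $e\ge2$.
- If $h=3$, the algebra is spanned by $E\,\partial_y$ and by fields with $\beta=0$.

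In type (IV), put $\varepsilon=1$ if $y\partial_y$ is present, and $\varepsilon=0$ otherwise. The dimension is $e+h+\varepsilon$.

### 6.3. The homogeneous linear systems

**Proposition 6.2.** *If $(V,s)$ is homogeneous in two variables and $N\ge7$, then $V$ is equivalent, near some point, to one of:*

**(a)** *the polynomials of degree $\le3$;*

**(b)** $\mathbb Ry^2+\mathcal P_2y+\mathcal P_4$;

**(c)** $\mathbb Ry^2+\mathcal P_1y+\mathcal P_3$;

**(d)** $\mathcal P_3y+\mathcal P_3$;

**(e)** $\mathcal P_2y+\mathcal P_d$;

**(f)** $\mathbb Ry+\mathbb R(xy+\varphi)+\mathcal P_d$, *with $\varphi=0$ or $\varphi\in\Phi_{d+1}$;*

**(g)** $\mathcal P_1y\oplus\mathcal P_d\oplus\varphi\mathcal P_{d'}$, *with $\varphi\in\Phi_{d-d'}$.*

*Moreover, the case can be chosen so that $\dim\mathfrak g=N-1$ in (a), (b), (d) and (g).*

*Proof.* We have $\dim\mathfrak g/\mathbb R\ge N-2\ge5$. Lifts to $\mathfrak g$ of commuting fields commute, because their commutator is a scalar of trace zero.

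*Types (I)–(III).* In types (I) and (III), the fields $\partial_x$ and $\partial_y$ are commutators in a solvable subalgebra, so they have nilpotent lifts. Choose the gauge in which a common null vector equals $1$. Then $V$ is a translation-invariant space of polynomials. The lifts of the linear fields preserve the common kernel $\mathbb R\cdot1$, so their multipliers are constant.

In type (I), $V$ consists of all polynomials of degree $\le d$, and $7\le N\le10$ gives (a).

In type (III), all elements of $V\cap\ker\partial_x$ have the same weight under the first $\mathfrak{sl}_2$. Hence $V=\mathcal P_d(x)\otimes\mathcal P_{d'}(y)$ with $d,d'\ge1$, and $7\le N\le8$ gives (d).

In type (II), the same argument applies over $\mathbb C$, in the variables $x\pm iy$. Reality forces $d=d'$, which is incompatible with $7\le N\le8$.

*Type (IV).* The lifts of $E\,\partial_y$ have a common eigenspace in $V\otimes\mathbb C$. By Lie's lemma it is $\mathfrak g$-invariant, so by transitivity it contains a unit $f_0$. Any other common eigenvector $f$ satisfies $\eta\,\partial_y\log(f/f_0)=\text{const}$ for each $\eta\in E$. Since $e\ge2$, these constants vanish. So there is only one eigenvalue, it is real, and we may take $f_0\in V$.

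In the gauge $f_0=1$, the algebra $\mathfrak g$ contains $E\,\partial_y$, acting nilpotently. Thus $V$ consists of polynomials in $y$, of maximal degree $m\ge1$. The multipliers $\mu=D1$ depend only on $x$.

Let $A_i$ be the space of coefficients of $y^i$ in the elements of $V$ of degree $\le i$, and put $n_i:=\dim A_i$. The space $A_i$ is preserved by $w\partial_x+i\alpha+\mu$, and $E$ is preserved by $w\partial_x-\alpha$. Also $E\cdot A_i\subset A_{i-1}$. Counting orders of vanishing of products gives the first inequality in
$$n_{i-1}\ge n_i+e-1\quad(1\le i\le m),\qquad\qquad N\le e+h+\varepsilon+2\le e+6.\tag{6.1}$$
If $\varepsilon=1$, then $y\partial_y\in\mathfrak g$, and $V=\bigoplus A_iy^i$.

If $m\ge3$, then $N\ge6e-2>e+6$, which is impossible.

*Case $m=2$.* Here (6.1) forces $n_2=1$ and $e\le3$. If $e=3$, it forces $N=9$, $h=3$ and $\varepsilon=1$. If $e=2$, then $N\ge7$ forces $h+\varepsilon\ge3$. So $h\ge2$ in both cases.

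By Lemma 6.1 (1), after multiplying $y$ and $V$ by functions of $x$, we have $E=\mathcal P_{e-1}$ and $A_2=\mathbb R$. This determines $\alpha$ and $\mu$ up to constants, and it follows that $A_i$ is preserved by $\nabla_{(2-i)(e-1)}$. Hence $A_i=\mathcal P_{d_i}$ for some $d_i$, and $d_i=(2-i)(e-1)$ if $h=3$.

For $e=3$ we get (b). For $e=2$, the value $h=3$ would give $N=6$. So $h=2$, $\varepsilon=1$ and $N=7$. Then $(d_1,d_0)=(1,3)$, which is (c).

*Case $m=1$.* Write $A:=A_1$ and $B:=A_0$. At a node of $a(x)y+b(x)$, the function $a$ has a simple zero, so $n_1\ge2$. With $\delta:=n_0-(n_1+e-1)\ge0$, inequality (6.1) becomes
$$2n_1+\delta\le h+\varepsilon+3.\tag{6.2}$$
So $n_1$ is $2$ or $3$.

Suppose $n_1=3$. Then $h\ge2$, and we normalize $A=\mathcal P_2$, $B=\mathcal P_d$. If $\varepsilon=1$, we get (e). Otherwise $h=3$. Using the fields with $\beta=0$, the space of all terms $b$ of elements of $V$ is an $\mathfrak{sl}_2$-module containing $B$. By Lemma 6.1 (1) it equals $B$, and again we get (e).

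Suppose $n_1=2$. Choose $x$ and the gauge so that $A=\mathcal P_1$. Then every $w$ has degree $\le2$. Since $\mathfrak g$ contains all operators preserving $V$,
$$E=\{\eta:\ \eta\in B,\ x\eta\in B\}.$$
Consider the two maps $E\to B$ given by inclusion and by multiplication by $x$. Every nonzero complex combination of them is injective. By Kronecker's normal form for matrix pencils [Ga, Chapter XII],
$$B=\bigoplus_i\varphi_i\mathcal P_{d_i},\qquad E=\bigoplus_i\varphi_i\mathcal P_{d_i-1},$$
with $n_0-e=\delta+1$ summands, where $\mathcal P_k=0$ for $k<0$. By induction on $k$,
$$B^{(k)}:=\{\eta:\ \eta\mathcal P_k\subset B\}=\bigoplus_i\varphi_i\mathcal P_{d_i-k}.$$
Moving the base point if necessary, we assume that the $\varphi_i$ are units.

If $h\ge2$, Lemma 6.1 (1) gives $\delta=0$. If $h=1$, then (6.2) gives $\delta\le\varepsilon$. Two cases remain.

*Subcase $\delta=1$.* Here $h=\varepsilon=1$, so $\dim\mathfrak g=N-1$ and $V=\mathcal P_1y\oplus B$. We normalize $B=\mathcal P_d\oplus\varphi\mathcal P_{d'}$, with $k:=d-d'\ge0$.

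By the Leibniz rule, if $w\partial_x+\mu$ preserves $B$, then $w\partial_x+\mu+\frac j2w'$ preserves $B^{(j)}$. If $k>0$, then $B^{(d)}=\mathbb R$ determines $\mu$ up to a constant, and $B^{(d')}=\mathcal P_k\oplus\mathbb R\varphi$ is preserved by $\nabla_k$. If $k=0$, the invariance of $B^{(d)}=\langle1,\varphi\rangle$ says that $w\varphi'$ is a polynomial of degree $\le2$ in $\varphi$. These conditions are also sufficient for $w\partial_x$ to lift to $\mathfrak g$, since $B=B^{(d')}\mathcal P_{d'}$. Lemma 6.1 gives (g).

*Subcase $\delta=0$.* Normalize $B=\mathcal P_d$ and shift $y$ by a function of $x$, so that
$$V=\mathbb Ry+\mathbb R(xy+\varphi)+\mathcal P_d.$$
Further shifts by $\mathcal P_d$ allow us to change $\varphi$ by any element of $\mathcal P_{d+1}$.

An operator in $\mathfrak g$ acts as $\nabla_d+c_0$ on $B$ and as $\nabla_1+c_1$ on $A$, with $c_0,c_1$ constant. Write $w=w_0+w_1x+w_2x^2$. The conditions that $y$ and $xy+\varphi$ be mapped into $V$ are
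$$\beta+w_2\varphi\in\mathcal P_d,\qquad x\beta+\big(\nabla_d+c_0-c_1-\tfrac12w_1\big)\varphi\in\mathcal P_d.$$
Such a $\beta$ exists if and only if
$$(\nabla_{d+1}+c_0-c_1)\,\varphi\in\mathcal P_{d+1}.\tag{6.3}$$
Lemma 6.1 (2) gives (f). ∎

## 7. Hessian Rank 2: The Homogeneous Models

We now prove Theorem 2.3, by means of Propositions 3.2 and 6.2.

### 7.1. Cones

Here $N=n+1\ge7$. A function $a(x)y+b(x)$ has a node exactly above a simple zero of $a$ at which $b$ vanishes. Writing $a=vx-u$ in cases (f) and (g), the discriminants of (a)–(g) are, in this order, (E5), (E4), (E1), (E2), (8), (3) and (4).

### 7.2. Slices

Here $N=n+2\ge8$, so (c) does not occur. The algebra $\mathfrak g_\lambda$ is transitive, and $\dim\mathfrak g_\lambda\ge N-1$.

In cases (a), (b), (d) and (g), this forces $\mathfrak g_\lambda=\mathfrak g$. The modules (a) and (d) are irreducible, so they have no slice. In (b), $\lambda$ vanishes on $E\,\partial_yV=\mathcal P_2y+\mathcal P_4$, which gives (E3).

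*Case (g).* As $\lambda$ is an eigenvector of $y\partial_y$, it vanishes on $B$ or on $\mathcal P_1y$.

If it vanishes on $B$, a projective change of $x$ makes $\lambda$ the coefficient of $xy$. Then $\deg w\le1$, and we get (2).

If it vanishes on $\mathcal P_1y$, note that it also vanishes on $E+xE$. This space is all of $B$ unless $d'=0$. So $d'=0$ and $\lambda$ is the coefficient of $\varphi$, which gives (5).

In cases (e) and (f), define $e_\lambda,h_\lambda,\varepsilon_\lambda$ for $\mathfrak g_\lambda$ as we did for $\mathfrak g$. Here $\varepsilon_\lambda=1$ means that some $(y+\beta)\partial_y$ lies in $\mathfrak g_\lambda$. Then
$$e_\lambda+h_\lambda+\varepsilon_\lambda\ge N-2,\qquad e_\lambda=\dim\{\eta\in E:\ \lambda(\eta A)=0\}.\tag{7.1}$$
The irreducibility of $A$ and $B$ under $\mathfrak{sl}_2$ gives $h_\lambda\le2$. If $\lambda|_B\ne0$, then $e_\lambda\le e-1$, because $EA$ spans $B$.

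*Case (e).* We have $e=d-1$ and $N-2=d+2$. So (7.1) forces $\lambda|_B=0$ and $h_\lambda=2$. After a projective change of $x$, the functional $\lambda$ is the coefficient of $x^2y$. This is (7).

*Case (f).* We have $e=d$ and $N-2=d+1$. Write an element of $V$ as
$$a_0y+a_1(xy+\varphi)+p_0+\cdots+p_dx^d.$$
If $\lambda|_B=0$, normalize $\lambda=a_1$. Then (6.3) holds for some $w\ne0$ of degree $\le1$, and we get (1).

Suppose $\lambda|_B\ne0$. By (7.1), either $h_\lambda=2$, or $h_\lambda=\varepsilon_\lambda=1$ and $e_\lambda=d-1$. In the first case, $\lambda|_B$ is an eigenvector of a two-dimensional subalgebra of $\mathfrak{sl}_2$. In the second, $\lambda$ vanishes on $a\mathcal P_{d-1}$ for some nonzero $a\in\mathcal P_1$. Either way, a projective change of $x$ and a scaling give $\lambda|_B=p_d$.

If $\varepsilon_\lambda=1$, shift $y$ so that $y\partial_y\in\mathfrak g_\lambda$. Then $V=\mathcal P_1y+\mathcal P_d$ and $\lambda=p_d$. This is (5), in degree $d-1$ and with the function $x^d$.

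If $h_\lambda=2$, then (6.3) holds for $w=1$ and for $w=x$. So we may take $\varphi=0$ or $\varphi=x^{d+2}$. In the latter case, the operators of $\mathfrak g$ with $w=1$ are, up to scalars,
$$D=\partial_x+\big(\eta-(d+2)x^d\big)\partial_y,\qquad\eta\in\mathcal P_{d-1}.$$
They satisfy $\lambda(Dx^d)=0$ and $\lambda(Dy)\ne0$, so none of them preserves $\mathbb R\lambda$. Hence $\varphi=0$.

Finally, shifting $y$ by a multiple of $x^{d-1}$ and rescaling $y$, we obtain $\lambda=p_d$ or $\lambda=p_d+a_0$. The first was just treated. The second gives (6), in degree $d-1$.

### 7.3. Verification of homogeneity

By the proof of Proposition 3.2, each listed model is non-cylindrical of Hessian rank $2$. Homogeneity is an analytic rank condition, so it suffices to check it at one node of each connected family.

**(E3), (E4), (E5).** See 4.5. The operators used there for $\mathcal V_2$ preserve the coefficient of $y^2$ up to scale.

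**(E1).** Apply $1,\partial_x,\partial_y,x\partial_x,x\partial_y,y\partial_y$ to $s=y^2+x^2+x^3$.

**(E2).** A generic pencil of cubics with a common root is determined by that root and by the two complex ramification points of the residual pencil of quadratics. Since $PGL_2(\mathbb C)$ is triply transitive, the orbits of $GL_2\times GL_2$ are open in the discriminant.

**(7), (8).** Apply $\mathcal P_{d-2}\,\partial_y$, $1$, $\partial_x$, $x\partial_x$, $y\partial_y$ to $s=x(x-1)y+x$. These operators preserve the coefficient of $x^2y$ up to scale, and they span a space of dimension $d+3=N-1$.

**(1)–(5).** Let $s=(x-x_0)y+b(x)$ with $b(x_0)=0$. By Section 6, there is an operator $D\in\mathfrak g$ with $w\ne0$, and we take $w(x_0)\ne0$.

In case (f), the space $(x-x_0)\mathcal P_{d-1}$ and the functions $s$, $Ds$ span a space of dimension $d+2=N-1$.

In case (g), use the space $(x-x_0)(\mathcal P_{d-1}\oplus\varphi\mathcal P_{d'-1})$ and the functions $s$, $Ds$, $y\partial_ys$. For generic $b$, they span a space of dimension $d+d'+3=N-1$.

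For the slices (1), (2) and (5), all these operators preserve $\mathbb R\lambda$.

**(6).** On $\mathcal P_1y+\mathcal P_d$, the line of $\lambda=p_d+a_0$ is preserved by
$$1,\qquad\mathcal P_{d-2}\,\partial_y,\qquad\partial_x-x^{d-1}\partial_y,\qquad x\partial_x+d\,y\partial_y.$$
Applied to $s=(1-x)y$, these operators span $\mathcal P_1y+(1-x)\mathcal P_{d-1}$, which has dimension $N-1$.

This completes the proof of Theorem 2.3. ∎

## References

[AG] M. A. Akivis, V. V. Goldberg, *Differential Geometry of Varieties with Degenerate Gauss Maps*, Springer, 2004.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[CM] Z. Chen, J. Merker, *On differential invariants of parabolic surfaces*, Dissertationes Math. 559 (2021); arXiv:1908.07867.

[DKR] B. Doubrov, B. Komrakov, M. Rabinovich, *Homogeneous surfaces in the three-dimensional affine geometry*, in Geometry and Topology of Submanifolds VIII, World Scientific, 1996, 168–178.

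[EE] M. Eastwood, V. Ezhov, *On affine normal forms and a classification of homogeneous surfaces in affine three-space*, Geom. Dedicata 77 (1999), 11–69.

[FK] G. Fels, W. Kaup, *Classification of Levi degenerate homogeneous CR-manifolds in dimension 5*, Acta Math. 201 (2008), 1–82.

[Ga] F. R. Gantmacher, *The Theory of Matrices*, Vol. 2, Chelsea, 1959.

[GKO1] A. González-López, N. Kamran, P. J. Olver, *Quasi-exactly solvable Lie algebras of differential operators in two complex variables*, J. Phys. A 24 (1991), 3995–4008.

[GKO2] A. González-López, N. Kamran, P. J. Olver, *Lie algebras of vector fields in the real plane*, Proc. London Math. Soc. (3) 64 (1992), 339–368.

[HM] J. Heyd, J. Merker, *Classification of affinely homogeneous Hessian rank 2 hypersurfaces $S^3\subset\mathbb R^4$*, arXiv:2404.18565.

[M1] J. Merker, *Inexistence of non-product Hessian rank 1 affinely homogeneous hypersurfaces $H^n\subset\mathbb R^{n+1}$ in dimension $n\ge5$*, arXiv:2202.03030.

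[M2] J. Merker, *Classification of Hessian rank 1 affinely homogeneous hypersurfaces $H^n\subset\mathbb R^{n+1}$ in dimensions $n=2,3,4$*, arXiv:2206.01449.

[Mo] G. D. Mostow, *Fully reducible subgroups of algebraic groups*, Amer. J. Math. 78 (1956), 200–221.
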